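\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Involutory Hopf actions and the nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that an involutory Hopf algebra in characteristic 0 need not stabilise the nilradical of a commutative affine, or commutative artinian, module algebra. More precisely, a finite dimensional commutative connected graded algebra is Gorenstein if and only if some polynomial algebra over it admits an action of an involutory Hopf algebra with no nonzero proper stable ideals. The Hopf algebra can be taken to be affine and cosemisimple. Explicit examples are given.
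\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable radicals}\label{stable}
Throughout, $k$ is a field of characteristic 0. A \emph{module algebra} over a Hopf $k$-algebra $H$ is a $k$-algebra $A$ with a left $H$-module structure such that
\[ h\cdot(ab)=\sum (h_1\cdot a)(h_2\cdot b), \qquad h\cdot 1=\varepsilon(h)1, \]
for all $h\in H$ and $a,b\in A$. We call $A$ \emph{$H$-simple} if its only $H$-stable ideals are $0$ and $A$.

The prime radical of a $k$-algebra is preserved by all automorphisms and by all derivations \cite[3.3.2]{D}. It is not preserved by all Hopf actions: $k[y]/(y^2)$ is $H$-simple when $H$ is Sweedler's 4-dimensional Hopf algebra. The problem of deciding which Hopf actions stabilise the prime radical, or the Jacobson radical, goes back to Fisher \cite{F}. Sweedler's algebra is not \emph{involutory}, that is, its antipode does not satisfy $S^2=\id$. For involutory $H$ the prime radical of $A$ is known to be stable in each of the following cases:
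\begin{itemize}
\item $A$ is finite dimensional (Linchenko \cite{L});
\item $H$ is finite dimensional and $A$ satisfies a polynomial identity (Linchenko and Montgomery \cite{LM}, following \cite{LMS});
\item $H$ is cocommutative (Lorenz, Nguyen and Yammine \cite{LNY}).
\end{itemize}
These theorems leave the following question open.

\begin{question}
Does an involutory Hopf $k$-algebra stabilise the prime radical of every module algebra $A$? Does it do so at least when $A$ is artinian, or affine and commutative?
\end{question}

We show that the answer is negative in both of these cases.

\subsection{Notation}\label{notation}
Hopf algebra terminology is as in \cite{Mo}, and $\otimes$ means $\otimes_k$. We write $I$ for an identity matrix, $e_{ij}$ for the matrix units, $X^t$ for the transpose of $X$, and $[X,Y]$ for $XY-YX$. Linear maps are applied to matrices entry by entry.

Given a finite dimensional commutative $k$-algebra $F$ and $r\geq 0$, set
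\[ A:=F[x_1,\ldots,x_r], \qquad K:=k(x_1,\ldots,x_r), \qquad Q:=F\otimes K, \]
and $\partial_i:=\partial/\partial x_i$. A \emph{Frobenius form} on $F$ is a linear map $\lambda\colon F\to k$ for which the pairing $(a,b)\mapsto\lambda(ab)$ is nondegenerate. If $F=\bigoplus_{j=0}^s F_j$ is graded, with $F_0=k$ and $F_s\neq 0$, we call $F$ \emph{connected graded} and denote its maximal ideal by $\mathfrak{m}$. Such an algebra is \emph{Gorenstein} if its socle has dimension 1. The socle is then $F_s$, and any nonzero functional vanishing on $F_0,\ldots,F_{s-1}$ is a Frobenius form.

\subsection{Main theorem}\label{main}
Let $U_n$ denote the free involutory Hopf algebra on an $n\times n$ matrix coalgebra; a presentation is given in \ref{free}. It is affine and cosemisimple.

\begin{thrm}
Let $F$ be a finite dimensional commutative connected graded $k$-algebra. The following are equivalent.
\begin{enumerate}
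\item $F$ is Gorenstein.
\item For some $r$ and some involutory Hopf algebra $H$, the algebra $F[x_1,\ldots,x_r]$ is an $H$-simple module algebra.
\item For some $r$ and $n$, both $F[x_1,\ldots,x_r]$ and $F\otimes k(x_1,\ldots,x_r)$ are $U_n$-simple module algebras.
\end{enumerate}
\end{thrm}

The implication (ii)$\Rightarrow$(i) follows from results of Skryabin and Van Oystaeyen \cite{SVO}, \cite{Sk}. The new part is the construction of the actions in (iii), which occupies \S 2 and \S 3. By Linchenko's theorem one cannot take $r=0$ unless $F=k$.

\subsection{Consequences and comments}\label{comments}

(i) \textbf{Radicals.} If $F\neq k$, the algebras in (iii) have nonzero nilradical, so the Question has a negative answer. Thus the finite dimensionality hypotheses in the first two results of \ref{stable} cannot be removed, and in the third ``cocommutative'' cannot be weakened to ``involutory''. Skryabin \cite{Sk} showed that a cosemisimple Hopf algebra of subexponential growth stabilises the Jacobson radical of every right artinian module algebra. The growth hypothesis is needed even for involutory $H$ and commutative $A$. See Corollary \ref{radicals}.

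(ii) \textbf{Method.} Let $L_a$ be left multiplication by $a$. Then $L_{h\cdot a}=\sum h_1L_aS(h_2)$, so that $L_{h\cdot a}-\varepsilon(h)L_a$ is a sum of commutators when $S^2=\id$. Taking traces leads to Linchenko's theorem, and trace arguments of this kind also give the extensions to coactions and Lie algebras in \cite{G1}, \cite{G2} and \cite{C}. In our examples $H$ acts by differential operators, and the relation $[\partial_i,x_i]=1$ is used to cancel the trace obstruction. The construction reduces to a linear equation, (\ref{linear}) below, which can be solved whenever $F$ has a suitable bimodule with matching left and right traces.

(iii) \textbf{Examples.} The case $F=k[y]/(y^2)$ is worked out in \S 5, independently of \S 3. If $\sqrt{3}\in k$, one obtains an action of $U_4$ on $k[x_1,x_2,y]/(y^2)$ in which one of the generators sends $y$ to $1$.

\section{Module algebra structure}

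\subsection{The Hopf algebras $U_n$}\label{free}
Let $U_n$ be the $k$-algebra generated by the entries of two $n\times n$ matrices $u=(u_{ij})$ and $v=(v_{ij})$, with the relations
\begin{equation}\label{rels}
uv=vu=I, \qquad u^tv^t=v^tu^t=I.
\end{equation}
It is a Hopf algebra, with $\varepsilon(u_{ij})=\varepsilon(v_{ij})=\delta_{ij}$ and
\[ \Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}, \quad \Delta(v_{ij})=\sum_l v_{lj}\otimes v_{il}, \quad S(u_{ij})=v_{ij}, \quad S(v_{ij})=u_{ij}. \]
Clearly $S^2=\id$. For $k=\mathbb{C}$ this is the Hopf algebra of Wang's free unitary quantum group \cite{W1}. The following description of its module algebras is standard.

\begin{lemma}
Let $B$ be a $k$-algebra, and let $\rho\colon B\to M_n(B)$ be an algebra homomorphism with components $\rho_{ij}\in\End_k(B)$. Suppose that there are $\sigma_{ij}\in\End_k(B)$ such that the matrices $(\rho_{ij})$ and $(\sigma_{ij})$ satisfy \eqref{rels}. Then $B$ is a $U_n$-module algebra, with $u_{ij}$ acting as $\rho_{ij}$ and $v_{ij}$ as $\sigma_{ij}$.
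\end{lemma}

\begin{proof}
The relations make $B$ a $U_n$-module. Since $\rho$ is a homomorphism, the multiplication $B\otimes B\to B$ and the unit $k\to B$ commute with every $u_{ij}$. On each $U_n$-module the matrix $v$ acts as the inverse of the matrix $u$. Hence these two maps also commute with every $v_{ij}$, and so they are $U_n$-linear.
\end{proof}

\subsection{The key lemma}\label{key}
For the rest of \S 2, let $F$ be a finite dimensional commutative algebra with a Frobenius form $\lambda$. Let $\mathcal{D}$ be the subalgebra of $\End_k(A)$ generated by $\End_k(F)$, the $x_i$ and the $\partial_i$. As $k$ has characteristic 0,
\[ \mathcal{D}\cong\End_k(F)\otimes A_r(k), \]
where $A_r(k)$ is the $r$th Weyl algebra. In particular $\mathcal{D}$ is noetherian, and it also acts on $Q$. There is an anti-automorphism $*$ of $\mathcal{D}$ given by
\[ x_i^*=x_i, \qquad \partial_i^*=-\partial_i, \qquad \lambda(a\,\psi^*(b))=\lambda(\psi(a)\,b) \]
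for $\psi\in\End_k(F)$ and $a,b\in F$. For every $a\in A$, the multiplication operator $L_a$ belongs to $\mathcal{D}$, and $L_a^*=L_a$.

The next lemma is a version for differential operators of the familiar fact that a trace-preserving coaction on a finite dimensional $C^*$-algebra is unitary; compare \cite{W2}.

\begin{lemma}
Let $\rho\colon A\to M_n(A)$ be an algebra homomorphism whose components $\rho_{ij}$ lie in $\mathcal{D}$ and satisfy
\begin{equation}\label{volume}
\rho_{ij}^*(1)=\delta_{ij} \qquad (1\leq i,j\leq n).
\end{equation}
Set $\sigma_{ij}:=\rho_{ij}^*$. Then $(\rho_{ij})$ and $(\sigma_{ij})$ satisfy \eqref{rels} in $M_n(\mathcal{D})$.
\end{lemma}

\begin{proof}
We have $\rho_{ij}(ab)=\sum_l\rho_{il}(a)\rho_{lj}(b)$ for $a,b\in A$. As $A$ is commutative, fixing first $b$ and then $a$ gives the identities
\[ \rho_{ij}L_b=\sum_l L_{\rho_{lj}(b)}\,\rho_{il}, \qquad \rho_{ij}L_a=\sum_l L_{\rho_{il}(a)}\,\rho_{lj} \]
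in $\mathcal{D}$. Apply $*$ to both and evaluate at $1\in A$. By \eqref{volume},
\[ \delta_{ij}\,b=\sum_l\sigma_{il}\rho_{lj}(b), \qquad \delta_{ij}\,a=\sum_l\sigma_{lj}\rho_{il}(a). \]
Thus $(\sigma_{ij})$ is a left inverse of $(\rho_{ij})$, and $(\sigma_{ij})^t$ is a left inverse of $(\rho_{ij})^t$. One-sided inverses in the noetherian ring $M_n(\mathcal{D})$ are two-sided, so \eqref{rels} holds.
\end{proof}

\subsection{Adjoining the variables}\label{adjoin}
Let $\varphi\colon F\to M_n(F)$ be an algebra homomorphism. For $Z\in M_n(F)$ there is a unique matrix $T(Z)\in M_n(F)$ such that
\begin{equation}\label{Tdef}
\lambda(a\,T(Z))=\lambda(\varphi(a)Z) \qquad\text{for all } a\in F.
\end{equation}
It follows from the definition that
\begin{equation}\label{Tlin}
T(\varphi(b)Z)=b\,T(Z) \qquad\text{for all } b\in F.
\end{equation}
We call $(\varphi;Z_1,\ldots,Z_r;\Gamma_1,\ldots,\Gamma_r)$ an \emph{admissible system} of size $n$ if
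\begin{itemize}
\item the matrices $Z_i\in M_n(F)$ commute with $\varphi(F)$, and $Z_iZ_j=0$ for all $i,j$;
\item the matrices $\Gamma_i\in M_n(k)$ satisfy $\Gamma_i\Gamma_j=0$ for all $i,j$;
\item the following equation holds:
\begin{equation}\label{linear}
T(I)-\sum_{i=1}^r\,[\Gamma_i,T(Z_i)]=I.
\end{equation}
\end{itemize}

\begin{prop}
Given an admissible system of size $n$, set $g:=I+\sum_i x_i\Gamma_i$. Then $Q$ is a $U_n$-module algebra, and $A$ is a stable subalgebra, with $u_{ij}$ acting as the $(i,j)$ component of the map $\rho$ defined by
\begin{equation}\label{rho}
\rho(af)=g\,\varphi(a)\Bigl(fI+\sum_{i=1}^r\partial_i(f)Z_i\Bigr)g^{-1} \qquad (a\in F,\ f\in K).
\end{equation}
\end{prop}

\begin{proof}
Since $\Gamma_i\Gamma_j=0$,
\begin{equation}\label{gauge}
g^{-1}=I-\sum_i x_i\Gamma_i, \qquad \partial_i(g)=g\Gamma_i, \qquad \partial_i(g^{-1})=-\Gamma_i\,g^{-1}.
\end{equation}
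Since $Z_iZ_j=0$, the map $f\mapsto fI+\sum_i\partial_i(f)Z_i$ is an algebra homomorphism from $K$ to $M_n(Q)$. Its image commutes with $\varphi(F)$. So \eqref{rho} defines an algebra homomorphism $Q\to M_n(Q)$, and this carries $A$ into $M_n(A)$.

For $Z\in M_n(F)$, let $\varphi^Z_{lm}\in\End_k(F)$ be the map $a\mapsto(\varphi(a)Z)_{lm}$. By \eqref{Tdef}, its adjoint sends $1$ to $T(Z)_{lm}$. The components of $\rho$ are the elements
\[ \rho_{pq}=\sum_{l,m}g_{pl}\,(g^{-1})_{mq}\Bigl(\varphi^I_{lm}+\sum_i\varphi^{Z_i}_{lm}\,\partial_i\Bigr) \]
of $\mathcal{D}$. The entries of $g^{\pm1}$ lie in $k[x_1,\ldots,x_r]$, so they commute with $\End_k(F)$. Taking adjoints, and using \eqref{gauge} and \eqref{linear}, we obtain
\begin{align*}
\bigl(\rho_{pq}^*(1)\bigr)&=g\,T(I)\,g^{-1}-\sum_i\partial_i\bigl(g\,T(Z_i)\,g^{-1}\bigr)\\
&=g\Bigl(T(I)-\sum_i[\Gamma_i,T(Z_i)]\Bigr)g^{-1}=I.
\end{align*}
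By Lemma \ref{key}, the matrices $(\rho_{pq})$ and $(\rho_{pq}^*)$ satisfy \eqref{rels} over $\mathcal{D}$, and hence as matrices of operators on $Q$. Now apply Lemma \ref{free} to $Q$. The subalgebra $A$ is stable because it is a $\mathcal{D}$-submodule.
\end{proof}

\section{Balanced bimodules}

\subsection{Left and right traces}\label{balanced}
In \ref{balanced}--\ref{solve}, let $F=\bigoplus_{j=0}^sF_j$ be connected graded and Gorenstein, with $s\geq1$. Let $\lambda$ be a Frobenius form vanishing in degrees less than $s$. Set $R:=F\otimes F$, and regard $R$-modules as $F$-bimodules by $awb:=(a\otimes b)w$.

Call an $R$-module $M$ \emph{bifree} if it is free of finite rank as a left and as a right $F$-module. The two ranks are equal, by counting dimensions over $k$. Each $z\in R$ then has a trace $\tr_\ell(z)\in F$ on the left module $M$, and a trace $\tr_{\mathrm r}(z)\in F$ on the right module $M$. We call $M$ \emph{balanced} if
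\[ \lambda(\tr_\ell(z))=\lambda(\tr_{\mathrm r}(z)) \qquad\text{for all } z\in R. \]

\begin{lemma}
There is a balanced bifree $R$-module having $R$ as a direct summand.
\end{lemma}

\begin{proof}
For bifree $M$, let $\beta_M:=\lambda\circ\tr_{\mathrm r}-\lambda\circ\tr_\ell$. This functional on $R$ is additive over direct sums. Put $d:=\dim_kF$, and let $a\in F_i$ and $b\in F_j$.

First take $M=R$. Multiplication by $a$ on $F$ has trace $da$ if $i=0$, and trace $0$ otherwise. Hence $\beta_R(a\otimes b)=0$ unless $i+j=s$, and in that case
\begin{equation}\label{betaR}
\beta_R(a\otimes b)=d\,(\delta_{i0}-\delta_{is})\,\lambda(ab).
\end{equation}

Next, let $C\in GL_{2s}(k)$ be the companion matrix of $t^{2s}-(d+2)t^s+1$. Its eigenvalues are the $s$th roots of $\theta$ and of $\theta^{-1}$, where $\theta+\theta^{-1}=d+2$. Therefore
\[ \tr(C^0)=2s, \qquad \tr(C^{\pm s})=s(d+2), \qquad \tr(C^l)=0 \quad (0<|l|<s). \]
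Make $N:=k^{2s}\otimes F$ into an $R$-module by setting
\[ a(w\otimes c)b:=C^iw\otimes abc \qquad (w\in k^{2s},\ c\in F). \]
A basis of $k^{2s}\otimes1$ is both a left and a right basis of $N$, and
\[ a(w\otimes1)b=(C^iw\otimes1)\,ab=ab\,(C^{-j}w\otimes1). \]
So $\beta_N(a\otimes b)=\bigl(\tr(C^i)-\tr(C^{-j})\bigr)\lambda(ab)$. This vanishes unless $i+j=s$, and in that case it equals $-sd\,(\delta_{i0}-\delta_{is})\lambda(ab)$. Comparison with \eqref{betaR} shows that $R^{\oplus s}\oplus N$ is balanced.
\end{proof}

\subsection{Choosing a basis}\label{basis}
Let $M$ be bifree of rank $m$, and suppose that $w_1,\ldots,w_m$ is both a left and a right basis. Each $Z\in\End_R(M)$ then has two matrices $Z^\ell,Z^{\mathrm r}\in M_m(F)$, defined by
\[ Z(w_j)=\sum_iZ^\ell_{ij}\,w_i=\sum_iw_i\,Z^{\mathrm r}_{ij}. \]
Both $Z\mapsto Z^\ell$ and $Z\mapsto Z^{\mathrm r}$ are algebra homomorphisms. Since $R$ is commutative, this notation applies in particular to elements of $R$. Define $\varphi\colon F\to M_m(F)$ by $\varphi(a):=(a\otimes1)^{\mathrm r}$, let $T$ be given by \eqref{Tdef}, and set $\Theta:=T(I)$.

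\begin{lemma}
Every bifree module $M$ has a common left and right basis for which $\Theta$ is invertible. For such a basis,
\begin{equation}\label{Tformula}
T(Z^{\mathrm r})=\Theta Z^\ell \qquad\text{for all } Z\in\End_R(M).
\end{equation}
\end{lemma}

\begin{proof}
The right bases form a nonempty Zariski open subset $X$ of the $k$-space $M^m$. The same is true of the left bases. As $k$ is infinite, the common bases form a nonempty open subset $X_1$ of $X$.

For a basis in $X$, let $\pi_1,\ldots,\pi_m\colon M\to F$ be its right coordinate maps. Let $X_2$ consist of those bases in $X$ for which $\lambda\pi_1,\ldots,\lambda\pi_m$ is a basis of $M^*:=\Hom_k(M,k)$ over $F\otimes1$. The $\pi_i$ are regular functions of the basis, so $X_2$ is open.

We claim that $X_2$ is nonempty. Since $F^*\cong F$, the $R$-module $M^*$ is bifree. By the first paragraph it has a basis $f_1,\ldots,f_m$ over both $F\otimes1$ and $1\otimes F$. Composition with $\lambda$ is an isomorphism $\Hom_{1\otimes F}(M,F)\to M^*$ of $(1\otimes F)$-modules. Hence $f_i=\lambda\pi_i$, where the $\pi_i$ are the coordinate maps of some right basis. This proves the claim, and we may choose $(w_1,\ldots,w_m)\in X_1\cap X_2$.

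Let $c=(c_l)\in F^m$ be a column vector, and put $w:=\sum_lc_lw_l$. For $a\in F$, \eqref{Tdef} gives
\begin{equation}\label{coords}
\lambda\pi_i(aw)=\sum_l\lambda\bigl(\varphi(ac_l)_{il}\bigr)=\lambda\bigl(a\,(\Theta c)_i\bigr).
\end{equation}
If $\Theta c=0$, then by \eqref{coords} and the definition of $X_2$, every element of $M^*$ vanishes on $w$. So $w=0$ and $c=0$. As $F^m$ is finite dimensional, $\Theta$ is invertible.

Finally, take $w=Z(w_j)$ in \eqref{coords}. Then $c$ is the $j$th column of $Z^\ell$, and $\pi_i(aw)=(\varphi(a)Z^{\mathrm r})_{ij}$. This yields \eqref{Tformula}.
\end{proof}

\subsection{Solving the linear equation}\label{solve}
Step 1 below uses the usual duality between sums of commutators and centralisers, as in the study of moment maps in \cite{CB}.

\begin{prop}
There is an admissible system for $F$ whose homomorphism sends every nonzero element of $F$ to a matrix having a unit among its entries.
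\end{prop}

\begin{proof}
Take $M$ as in Lemma \ref{balanced}, and take a basis and $\varphi$, $T$, $\Theta$ as in Lemma \ref{basis}.

\emph{Step 1.} We show that $\Theta-I$ belongs to
\[ \mathcal{C}:=\mathrm{span}_k\{\,[G,Z^\ell] : G\in M_m(F),\ Z\in\End_R(M)\,\}. \]
The form $(X,Y)\mapsto\lambda(\tr(XY))$ on $M_m(F)$ is symmetric and nondegenerate. Its associativity shows that $\mathcal{C}^\perp$ is the centraliser of all the matrices $Z^\ell$. So an element of $\mathcal{C}^\perp$ is the matrix of a left $F$-linear map $Y\colon M\to M$ commuting with $\End_R(M)$.

Let $w_0$ generate a summand of $M$ isomorphic to $R$. As $Y$ commutes with the projection onto that summand, $Y(w_0)=zw_0$ for some $z\in R$. Each $w\in M$ equals $Z(w_0)$ for some $Z\in\End_R(M)$, and so $Y(w)=Z(zw_0)=zw$. Hence $\mathcal{C}^\perp=\{z^\ell:z\in R\}$. Now \eqref{Tformula}, together with \eqref{Tdef} for $a=1$, gives
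\[ \lambda\tr\bigl((\Theta-I)z^\ell\bigr)=\lambda\tr\bigl(T(z^{\mathrm r})\bigr)-\lambda\tr(z^\ell)=\lambda\tr(z^{\mathrm r})-\lambda\tr(z^\ell), \]
which is $0$ because $M$ is balanced. Therefore $\Theta-I\in\mathcal{C}^{\perp\perp}=\mathcal{C}$.

\emph{Step 2.} By Step 1 we can write $2(\Theta-I)=\sum_{i=1}^{e}[G_i,Z_i^\ell]$, with $G_i\in M_m(F)$ and $Z_i\in\End_R(M)$. Put $Z_0:=\id_M$ and $G_0:=\Theta-I-\sum_{i=1}^eG_iZ_i^\ell$. Then
\begin{equation}\label{pair}
\sum_{i=0}^eG_iZ_i^\ell=\Theta-I, \qquad \sum_{i=0}^eZ_i^\ell G_i=I-\Theta.
\end{equation}
Define matrices of size $2m$ by
\[ \widehat{\varphi}(a):=\begin{pmatrix}\varphi(a)&0\\0&\varphi(a)\end{pmatrix}, \quad
\widehat{Z}_i:=\begin{pmatrix}0&Z_i^{\mathrm r}\\0&0\end{pmatrix}, \quad
\widehat{G}_i:=\begin{pmatrix}0&0\\G_i\Theta^{-1}&0\end{pmatrix}. \]
The map $\widehat{T}$ attached to $\widehat{\varphi}$ by \eqref{Tdef} is $T$ applied to each block. By \eqref{Tformula} and \eqref{pair},
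\begin{align}
\widehat{T}(I)-\sum_i[\widehat{G}_i,\widehat{T}(\widehat{Z}_i)]
&=\diag\Bigl(\Theta+\Theta\sum_iZ_i^\ell G_i\,\Theta^{-1},\ \Theta-\sum_iG_iZ_i^\ell\Bigr)\nonumber\\
&=I.\label{doubled}
\end{align}

\emph{Step 3.} It remains to replace the $\widehat{G}_i$ by scalar matrices. Write $\widehat{G}_i=\sum_bb\,\Gamma_{i,b}$, where $b$ runs through a $k$-basis of $F$ and $\Gamma_{i,b}\in M_{2m}(k)$. Set $Z_{i,b}:=\widehat{\varphi}(b)\widehat{Z}_i$. By \eqref{Tlin},
\[ [\widehat{G}_i,\widehat{T}(\widehat{Z}_i)]=\sum_b[\Gamma_{i,b},\widehat{T}(Z_{i,b})], \]
so \eqref{doubled} is equation \eqref{linear} for $(\widehat{\varphi};(Z_{i,b});(\Gamma_{i,b}))$. The $Z_{i,b}$ commute with $\widehat{\varphi}(F)$, since the $Z_i$ are $R$-linear. They are supported in the upper right block, and the $\Gamma_{i,b}$ in the lower left block, so the required products vanish. The system is therefore admissible.

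Finally, $\varphi(a)$ modulo $\mathfrak{m}$ is the matrix of $a$ on the left module $M/M\mathfrak{m}$. This module has $R/(F\otimes\mathfrak{m})\cong F$ as a summand, so it is faithful. Hence $\varphi(a)$ has an entry outside $\mathfrak{m}$ whenever $a\neq0$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{proof}

(i)$\Rightarrow$(iii). If $F=k$, take $r=0$ and the trivial action. Otherwise, take the admissible system of Proposition \ref{solve}, and let $r$ be the number of its matrices $Z_i$. A second admissible system, with rows and columns indexed by $0,\ldots,r$, is given by
\[ \varphi(a)=aI, \qquad Z_i=e_{0i}, \qquad \Gamma_i=0 \qquad (1\leq i\leq r); \]
here \eqref{linear} holds because $T(I)=I$. The block diagonal sum of the two systems is admissible. Let $n$ be its size, and let $\varphi$ now denote its homomorphism. By Proposition \ref{adjoin}, $A$ and $Q$ are $U_n$-module algebras. The second block of \eqref{rho} shows that each $\partial_i$ is the action of a generator of $U_n$.

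Let $J$ be a nonzero stable ideal of $A$. Applying suitable partial derivatives to a nonzero element of $J$ gives a nonzero element $a\in J\cap F$. The entries of $\rho(a)$ lie in $J$, and hence so do those of $\varphi(a)=g^{-1}\rho(a)g$. One of these is a unit, so $J=A$. Every nonzero ideal of $Q$ has nonzero intersection with $A$, so $Q$ is also $U_n$-simple.

(iii)$\Rightarrow$(ii). This is clear.

(ii)$\Rightarrow$(i). We use two known results. First, if an $H$-module algebra has a right artinian classical right quotient ring, then the action extends to that ring \cite{SVO}. Second, a right artinian $H$-module algebra with no nonzero nilpotent stable ideals is quasi-Frobenius \cite{Sk}.

The classical quotient ring of $A$ is the local artinian ring $Q$. So $Q$ is an $H$-module algebra, and it is $H$-simple because $A$ is. It is therefore quasi-Frobenius, and its socle $\mathrm{soc}(F)\otimes K$ is simple. Thus $\dim_k\mathrm{soc}(F)=1$. \qed

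\section{Consequences of the Main Theorem}

\subsection{Cosemisimplicity}\label{coss}
The following is well known over $\mathbb{C}$.

\begin{lemma}
The Hopf algebra $U_n$ is cosemisimple.
\end{lemma}

\begin{proof}
Over $\mathbb{C}$, the rule $u_{ij}\mapsto v_{ji}$ makes $U_n$ a Hopf $*$-algebra. It is generated by the entries of the unitary corepresentations $u$ and $v^t$, and so it is cosemisimple \cite{DK}, \cite{W1}. By \cite[Theorem 2.4.6]{Mo}, cosemisimplicity is equivalent to the existence of a functional $\omega$ with $\omega(1)=1$ and $\sum h_1\omega(h_2)=\omega(h)1$ for all $h$. Restrict $\omega$ to the $\mathbb{Q}$-form of $U_n$, and compose with a $\mathbb{Q}$-linear projection $\mathbb{C}\to\mathbb{Q}$. The result has the same two properties, and so does its extension of scalars to $k$.
\end{proof}

\subsection{Radicals}\label{radicals}
The \emph{$H$-core} of an ideal is the largest stable ideal it contains. An \emph{$H$-module Lie algebra} is a Lie algebra and $H$-module satisfying $h\cdot[a,b]=\sum[h_1\cdot a,h_2\cdot b]$.

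\begin{cor}
Over every field of characteristic 0 there is an affine, cosemisimple, involutory Hopf algebra $H$ with the following properties.
\begin{enumerate}
\item There are a commutative affine and a commutative artinian $H$-module algebra, in each of which the prime radical equals the Jacobson radical and is not stable.
\item Each of these algebras has a prime ideal whose $H$-core is not semiprime.
\item There is an $H$-module Lie algebra whose largest solvable ideal is nilpotent and not stable.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to any Gorenstein $F\neq k$, and take $H=U_n$, which is cosemisimple by Lemma \ref{coss}. The ideals $\mathfrak{m}A$ and $\mathfrak{m}Q$ are nonzero and nilpotent. The corresponding factors are the semiprimitive domains $k[x_1,\ldots,x_r]$ and $K$. So each of these ideals is prime and equals both radicals. By $H$-simplicity its core is $0$, which is not semiprime. This proves (i) and (ii).

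For (iii), let $H$ act on the second factor of $\mathfrak{sl}_2(k)\otimes Q$. The ideal $\mathfrak{sl}_2(k)\otimes\mathfrak{m}Q$ is nilpotent and not stable, and the factor $\mathfrak{sl}_2(K)$ is simple.
\end{proof}

Although $Q$ is finite dimensional over $K$, the action is only $k$-linear. So the corollary is consistent with \cite{L}, \cite{G1} and \cite{C}.

\section{Examples}

\subsection{$F$ the algebra of dual numbers}\label{dual}
Let $F=k[y]/(y^2)$, and let $\lambda$ be the coefficient of $y$. Then \eqref{Tdef} reads
\[ T(Z)=\lambda(\varphi(y)Z)+y\,\lambda(Z). \]
Choose nonzero scalars $\mu_1,\ldots,\mu_r$ with
\begin{equation}\label{mu}
\sum_{i=1}^r\mu_i=\sum_{i=1}^r\mu_i^{-1}=r+2.
\end{equation}
If $\sqrt3\in k$ we can take $r=2$, with $\mu_1=2+\sqrt3$ and $\mu_2=2-\sqrt3$. Over any $k$ we can take $r=8$, with four of the $\mu_i$ equal to $2$ and four equal to $1/2$.

Write $p:=r+1$ and $q:=r+2$. For $1\leq i\leq r$, define matrices of size $r+2$ by
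\begin{gather*}
\varphi(y):=e_{qp}+y\Bigl(e_{qq}-e_{pp}+\sum_{j=1}^r\mu_je_{jj}\Bigr),\\
Z_i:=e_{ip}+(\mu_i+1)y\,e_{iq}, \qquad \Gamma_i:=(\mu_i^{-1}-1)e_{pi}.
\end{gather*}
Then $\varphi(y)^2=0$, all products $Z_iZ_j$ and $\Gamma_i\Gamma_j$ vanish, and
\[ \varphi(y)Z_i=Z_i\varphi(y)=\mu_iy\,e_{ip}. \]
Consequently
\begin{align*}
T(I)&=e_{qq}-e_{pp}+\sum_j\mu_je_{jj},\\
T(Z_i)&=\mu_ie_{ip}+(\mu_i+1)y\,e_{iq},\\
[\Gamma_i,T(Z_i)]&=(1-\mu_i)(e_{pp}-e_{ii})+(\mu_i^{-1}-\mu_i)y\,e_{pq}.
\end{align*}
Summing over $i$, we see that \eqref{linear} is equivalent to \eqref{mu}. So the system is admissible.

To write down the action, put $\xi_i:=(\mu_i^{-1}-1)x_i$. Let $\tau_\mu$ be the automorphism of $A$ which fixes each $x_i$ and sends $y$ to $\mu y$. Let $\eta$ be the map $f_0+f_1y\mapsto f_1$, for $f_0,f_1\in k[x_1,\ldots,x_r]$.

\begin{prop}
Assume \eqref{mu}. Then $k[x_1,\ldots,x_r,y]/(y^2)$ is a $U_{r+2}$-simple module algebra, on which the entries of $u$ act by the following operators, where $1\leq i,j\leq r$:
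\begin{align*}
\rho_{pp}&=\tau_{-1}+\sum_{l=1}^r\xi_l\tau_{\mu_l}\partial_l, & \rho_{qp}&=\eta, & \rho_{ip}&=\tau_{\mu_i}\partial_i,\\
\rho_{pq}&=y\sum_{l=1}^r(\mu_l+1)\xi_l\partial_l, & \rho_{qq}&=\id, & \rho_{iq}&=(\mu_i+1)y\,\partial_i,\\
\rho_{pj}&=\xi_j(\tau_{\mu_j}-\rho_{pp}), & \rho_{qj}&=-\xi_j\eta, & \rho_{ij}&=\delta_{ij}\tau_{\mu_i}-\xi_j\tau_{\mu_i}\partial_i.
\end{align*}
In particular, $u_{qp}\cdot y=1$.
\end{prop}

\begin{proof}
The action exists by Proposition \ref{adjoin}, and the operators are obtained by expanding \eqref{rho}. By repeated use of the operators $\tau_{\mu_i}\partial_i$, a nonzero stable ideal contains a nonzero element of $F$. Hence it contains $y$, and so it contains $\eta(y)=1$.
\end{proof}

\subsection{Remarks}
(i) In \ref{dual}, the entries of $v$ act by the adjoints of the listed operators, where $\eta^*=\eta$ and $\tau_\mu^*=\mu\tau_{\mu^{-1}}$. This makes the role of the Weyl relations visible. For instance, the $(q,p)$ entry of $uv$ acts as
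\[ \eta\rho_{pp}^*+\eta+\sum_j\xi_j\eta\,\tau_{\mu_j}^*\partial_j=\Bigl(2-\sum_j[\partial_j,\xi_j]\Bigr)\eta, \]
which vanishes because $\sum_j[\partial_j,\xi_j]=\sum_j(\mu_j^{-1}-1)=2$.

(ii) The smallest example above has Gel'fand-Kirillov dimension 2, while Linchenko's theorem excludes affine examples of dimension 0. We do not know whether there is a commutative affine example of dimension 1.

\end{document}
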